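\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp bounds on axion monodromy inflation with a sinusoidal correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which observables can be obtained from linear axion monodromy
inflation with a sinusoidal term of any amplitude, phase and decay constant $f$.
Slow roll is used only to express $n_s$, $r_T$ and $\alpha_s$ through derivatives
of the potential at the pivot scale. The later evolution is treated exactly.
For a concave pivot and sufficiently negative running, the number of e-folds $N$
always exceeds that of the cubic Taylor approximation to the potential.
Every larger value up to $4/r_T$ occurs, and $N$ can exceed $4/r_T$ only by a
small logarithmic term.
The upper bound proves and sharpens the claim of Kobayashi, Seto and Yamaguchi
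that a large $r_T$ and a large negative running are incompatible in a single
stage of inflation.
We also derive a bound at fixed $f$.
With a sub-Planckian $f$ and $N\le60$, the present limits on $n_s$ and $r_T$ can be
met, but only with $\alpha_s<-10^{-3}$, and $r_T\ge10^{-3}$ requires
$\alpha_s<-1.7\times10^{-3}/f^2$.
Double inflation strengthens these requirements.
\end{abstract}

\maketitle

\section{Introduction}

Measurements of the B-mode polarization limit the tensor-to-scalar ratio to
\begin{equation}
r_T<0.036
\end{equation}
at 95\% confidence~\cite{BK}.
The scalar spectral index is $n_s=0.9682\pm0.0032$ from the microwave background,
and $0.9728\pm0.0029$ when DESI is added~\cite{Balkenhol}.
For its running, Ref.~\cite{Hannestad} finds $\alpha_s=-0.0034\pm0.0066$ from
Planck, DESI and supernovae, and $0.0055\pm0.0051$ when ACT and SPT are included.

Axion monodromy~\cite{SW,MSW} protects a large-field potential by an approximate
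shift symmetry.
Its simplest version has a linear potential and predicts $r_T\simeq4/N$, which is
excluded for $N\le60$.
However, non-perturbative effects add a sinusoidal term~\cite{MSW,Flauger}, and one
must ask separately whether the corrected model is excluded.

Kobayashi, Seto and Yamaguchi~\cite{KSY} showed with benchmark points that this
term can raise $r_T$ to 0.1--0.15.
From the signs of the slow-roll parameters, they argued that such a value cannot
be combined with a large negative running at $N\sim50$.
They obtained the combination in a double inflation scenario instead.\footnote{
Running from modulations was studied earlier in Ref.~\cite{KT}.
See Refs.~\cite{Meerburg,Minor} for fits to data, and Ref.~\cite{HKSY} for
several sinusoids.}
Parameswaran, Tasinato and Zavala~\cite{PTZ} later found numerically that
modulations of the quadratic and natural potentials can produce plateaus with a
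tiny $r_T$ and a negative running.\footnote{
Other ways to change the predictions include localized steps~\cite{Steps} and
flattening by moduli~\cite{LVS}.}
These works rely on examples, scans or expansions in the amplitude.
The recent search for oscillations in Ref.~\cite{Hannestad} leaves the smooth
spectrum unrelated to the potential.
To our knowledge, the set of observables that the model can produce has not been
determined.

In this paper we have two aims.
The first is to find the range of $N$ compatible with given $(n_s,r_T,\alpha_s)$,
over all parameters of the model.
We obtain an upper bound which proves the claim of Ref.~\cite{KSY}, and an
optimal lower bound in a region that contains the observed $n_s$ and $r_T$.
We also show that the range between them is filled.
The lower bound is set by a cubic potential.
Cubic potentials are familiar from inflection-point inflation~\cite{BDKM,LW}, and
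truncated slow-roll hierarchies have been used to relate the running to the
duration of inflation~\cite{EP,AE}.
Here the cubic is not a truncation: it is the extremal case of the whole family.
The second aim is to find how much running is needed to lower $r_T$ at a given
decay constant.
This yields a test of the model for all sub-Planckian decay constants.

In Sect.~II we rewrite the model in terms of quantities at the pivot scale and
derive three estimates for the exact dynamics.
Sect.~III contains the results for the single and double inflation scenarios.
We summarize in Sect.~IV.

\section{Monodromy inflation in terms of pivot quantities}

We set $8\pi G=1$, and $\phi_*$ is the field value at which the pivot scale leaves
the horizon.
The parameters $\varepsilon=V_\phi^2/2V^2$, $\eta=V_{\phi\phi}/V$ and
$\xi=V_\phi V_{\phi\phi\phi}/V^2$ are always evaluated at $\phi_*$.
With $y=\sqrt{2\varepsilon}$, the usual leading-order formulas read
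\begin{equation}
r_T=8y^2,\qquad
\eta=\frac{n_s-1}{2}+\frac{3r_T}{16},\qquad
\alpha_s=r_T\eta-\frac{3r_T^2}{32}-2\xi .
\label{dict}
\end{equation}
This is our only use of the slow-roll approximation for the observables.
The general bounds below are exact statements about $(y,\eta,\xi)$, with $r_T$
standing for $8y^2$.

The potential is that of Ref.~\cite{KSY},
\begin{equation}
V=a_1\phi+a_2\cos\left(\frac{\phi}{f}+\delta\right)+v_0 .
\label{V}
\end{equation}
Its overall scale does not affect the number of e-folds, so we put $V(\phi_*)=1$.
Let $s=\phi_*-\phi$ be the distance rolled, and let $G=V_\phi=-dV/ds$ be the slope,
with $G(0)=y>0$.
The slope obeys $G+f^2G_{ss}=a_1$, and therefore
\begin{equation}
G(s)=y-\eta f\sin\frac{s}{f}+\frac{\xi f^2}{y}\left(1-\cos\frac{s}{f}\right).
\label{G}
\end{equation}
Its mean $a_1$ and its amplitude $b=|a_2|/f$ are
\begin{equation}
a_1=y+\frac{\xi f^2}{y},\qquad b^2=\eta^2f^2+\frac{\xi^2f^4}{y^2}.
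\label{ab}
\end{equation}
Conversely, every choice of $(y,\eta,\xi,f)$ defines a potential of the form
(\ref{V}).
Thus the models with given $(n_s,r_T,\alpha_s)$ form a one-parameter family,
labelled by $f$.

We use the field as the time variable~\cite{SB}.
Put $u=-\dot\phi/H$, $\rho=3H^2$, $K=\dot\phi^2/2=\rho u^2/6$ and $F=G/V$.
The exact background equations are
\begin{equation}
u\frac{du}{ds}=\left(3-\frac{u^2}{2}\right)(F-u),\qquad
\frac{d\rho}{ds}=-u\rho,\qquad
\frac{dK}{ds}=G-\sqrt{6\rho K}.
\label{eom}
\end{equation}
The expansion accelerates when $u<\sqrt2$, and $u<\sqrt6$ as long as $V>0$.
We fix the initial value $u_*\in(0,\sqrt2)$.
On the slow-roll attractor $u_*\simeq y[1-(y^2-\eta)/3]$~\cite{LPB}, which is
slightly below $y$ when $\eta\le0$.
In numerical examples we assume $u_*\ge0.9\,y$.

We count e-folds up to the bottom of the potential, that is, up to the first zero
$s_0$ of $V$:
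\begin{equation}
N=\int_0^{s_0}\frac{ds}{u}.
\label{N}
\end{equation}
This definition includes any inflation that resumes after a steep step.
For a linear potential it exceeds the usual count by less than one e-fold.
If the field stops earlier, or if $V$ has no zero, we set $N=\infty$.

Three estimates hold for general potentials.

\emph{(A) Comparison.}
Let two potentials have the same $V(0)$ and $u_*$, and slopes $G\le\tilde G$ with
$\tilde G>0$.
Then $V\ge\tilde V$ and $F\le\tilde F$ up to the bottom of $\tilde V$.
Since $du/ds$ increases with $F$, the comparison theorem for a first-order
equation gives $u\le\tilde u$.
Hence $N\ge\tilde N$, strictly if the potentials differ on this interval.
Also, if $F$ is non-decreasing and $u_*\le y$, then $u\le F$, because $u$ decreases
wherever $u>F$.
In that case $N\ge\int_0^{s_0}ds/F$.

\emph{(B) Upper estimate.}
Let $G>0$ on $[0,s_0]$.
Then $K$ cannot reach zero, and $u=\sqrt6$ at the bottom.
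Let $s_e$ be the last point at which $u=\sqrt2$.
From $(F-u)^2\ge0$ and Eq.~(\ref{eom}),
\begin{equation}
\frac1u\le\frac1F+\frac{F-u}{u^2}
=\frac1F+\frac16\frac{d}{ds}\ln\frac{u^2}{6-u^2}.
\end{equation}
Integration gives
\begin{equation}
\int_0^{s_e}\frac{ds}{u}<\int_0^{s_e}\frac{ds}{F}+\frac16\ln\frac{3}{u_*^2}.
\label{B}
\end{equation}

\emph{(C) Lower estimate.}
The Cauchy--Schwarz inequality and $d\rho=-u\rho\,ds$ give
$(\int\rho\,ds)^2\le N\int u\rho^2ds\le N\rho_*^2/2$.
Since $V\le\rho$,
\begin{equation}
\int_0^{s_0}V\,ds\le\rho_*\sqrt{\frac N2},\qquad
\rho_*=\frac{1}{1-u_*^2/6}.
\label{C}
\end{equation}

\section{Results}

\subsection{Single inflation scenario}

We begin with $a_2=0$.
Then $F=y/(1-ys)$ increases, and for $u_*\le y$ estimate (A) gives
\begin{equation}
N\ge\frac{1}{2y^2}=\frac{4}{r_T}.
\label{linear}
\end{equation}

For $a_2\ne0$ we compare with the cubic potential $V_3$ that has the same
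$(y,\eta,\xi)$.
With $h=-\eta$ and $w=s/y$, its slope is $yP(w)$ and $V_3=1-y^2S(w)$, where
\begin{equation}
P=1+hw+\frac{\xi w^2}{2},\qquad S=w+\frac{hw^2}{2}+\frac{\xi w^3}{6}.
\end{equation}
We write $N_3$ for its exact number of e-folds.
For $h\ge0$ and $\xi>0$, its slow-roll number is
\begin{equation}
\bar N_3=\max_{W>0}\,{\cal N}(W),\qquad
{\cal N}(W)=\int_0^W\frac{1-y^2S}{P}\,dw .
\label{N3}
\end{equation}
The maximum is at $y^2S(W)=1$, and $\bar N_3$ decreases with each of $y$, $h$ and
$\xi$.
When $\nu^2=2\xi-h^2>0$, polynomial division gives
\begin{align}
{\cal N}(W)={}&\left[1+\frac{y^2h(3\xi-h^2)}{3\xi^2}\right]
\frac2\nu\arctan\frac{\nu W}{2+hW}\nonumber\\
&-y^2\left[\frac{W^2}{6}+\frac{hW}{3\xi}+\frac{\nu^2}{3\xi^2}\ln P(W)\right].
\label{closed}
\end{align}
We also define
\begin{equation}
\Delta=1+\frac16\ln\frac{3}{u_*^2},\qquad
d=\frac{4\eta_+^3}{3(\xi-\eta^2)^2},\qquad \eta_+=\max(\eta,0).
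\end{equation}
For $r_T$ between 0.03 and 0.2, $\Delta$ is about 2.

Our main results are the following four statements.
\begin{enumerate}
\item[(I)] If $\xi>\eta^2$, then for every $f$
\begin{equation}
N<\frac{4}{r_T}+\Delta+d .
\label{upper}
\end{equation}
\item[(II)] If $\eta\le0$, $\xi>0$ and $u_*\le y$, then for every $f$
\begin{equation}
N>N_3,\qquad\text{where}\quad \bar N_3\le N_3<\bar N_3+\Delta .
\label{lower}
\end{equation}
\item[(III)] If $\eta\le0$, $\xi>\eta^2$ and $u_*\le y$, then every $N$ with
$N_3<N<4/r_T$ is realized for some $f$.
\item[(IV)] If $N$ is finite and $Q_*\equiv1-(1-n_s-r_T/4)f^2>0$, then, for either
sign of $\eta$ and $\xi$,
\begin{equation}
\xi f^2\ge y\,(y_0-y),\qquad y_0=\frac{Q_*}{\rho_*\sqrt{2N}} .
\label{fixedf}
\end{equation}
\end{enumerate}
Under the conditions of (III), the attainable range of $N$ therefore has the
exact lower end $N_3$, and an upper end within $\Delta$ of $4/r_T$.
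The condition $\eta\le0$ means $r_T\le8(1-n_s)/3$.
It holds whenever $r_T\le0.036$ and $n_s\le0.985$.

\subsubsection{Derivation of the upper bound}

Let $\kappa=\xi-\eta^2>0$.
From Eq.~(\ref{ab}) and $\sqrt{A^2+B^2}\le A+B^2/2A$ for $A>0$,
\begin{equation}
G\ge a_1-b\ge y\left(1-\frac{\eta^2}{2\xi}\right)>\frac y2 .
\label{Gmin}
\end{equation}
Thus the bottom is reached, and estimate (B) applies.

Introduce $\tau=\int_0^s ds'/G$ and $\chi=y/G$.\footnote{
The equation $ds/d\tau=G$ is Adler's phase-locking equation~\cite{Adler}, whose
solvability is well known.
Here $\tau$ is only an integration variable.}
Then $\chi_\tau=-G_s\chi$ and $\chi_{\tau\tau}=(G_s^2-GG_{ss})\chi$.
Using $f^2G_{ss}=a_1-G$ and $f^2G_s^2=b^2-(G-a_1)^2$, we obtain
\begin{equation}
\chi_{\tau\tau}+\Omega^2\chi=\frac{a_1y}{f^2},\qquad
\Omega^2=\frac{a_1^2-b^2}{f^2}=\frac{y^2}{f^2}+2\xi-\eta^2 .
\end{equation}
With $\chi(0)=1$ and $\chi_\tau(0)=\eta$, the solution is
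\begin{equation}
\chi=1+\eta\,\frac{\sin\theta}{\Omega}-\kappa\,\frac{1-\cos\theta}{\Omega^2},
\qquad \theta=\Omega\tau .
\end{equation}
For $\theta>0$ we have $\theta(1-\cos\theta)\le3(\theta-\sin\theta)$, because
$\theta-3\sin\theta/(2+\cos\theta)$ vanishes at zero and has the derivative
$(1-\cos\theta)^2/(2+\cos\theta)^2$.
Since $0<\theta-\sin\theta\le\theta^3/6$, it follows that
\begin{align}
\int_0^\tau(\chi-1)\,d\tau'
&=\eta\,\frac{1-\cos\theta}{\Omega^2}-\kappa\,\frac{\theta-\sin\theta}{\Omega^3}
\nonumber\\
&\le\frac{\theta-\sin\theta}{\theta^3}\,\tau^2(3\eta_+-\kappa\tau)
\le\frac{2\eta_+^3}{3\kappa^2}=\frac d2 .
\end{align}
Now $dV/d\tau=-y^2/\chi^2$, and $\chi^{-2}\ge1-2(\chi-1)$ by convexity.
Hence $V\le\min\{1,\,1-y^2(\tau-d)\}$.
With $V_e=V(s_e)$, this gives $\tau_e\le d+(1-V_e)/y^2$ and
\begin{equation}
\int_0^{s_e}\frac{ds}{F}=\int_0^{\tau_e}V\,d\tau\le d+\frac{1-V_e^2}{2y^2}.
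\label{SRpart}
\end{equation}

It remains to count the e-folds between $s_e$ and $s_0$.
There $u\ge\sqrt2$, so $\rho\le3K$.
Eqs.~(\ref{eom}) and (\ref{Gmin}) then give $dK/ds>y/2-3\sqrt2\,K$.
As $K(s_e)=V_e/2$, we have
\begin{equation}
\rho(s_0)=K(s_0)\ge\min\left\{\frac{V_e}{2},\,\frac{y}{6\sqrt2}\right\}.
\end{equation}
On this interval $\ln\rho$ falls by $u^2\ge2$ per e-fold, starting from
$\rho(s_e)=3V_e/2$.
The number of e-folds is thus at most $\frac12\ln\max\{3,9\sqrt2\,z\}$, where
$z=V_e/y$.
For every $z>0$,
\begin{equation}
\frac12\ln\max\{3,9\sqrt2\,z\}-\frac{z^2}{2}\le\ln3-\frac14<1 .
\end{equation}
Adding this contribution to Eqs.~(\ref{B}) and (\ref{SRpart}) proves (I).

\subsubsection{Derivation of the lower bounds and of the range}

For $h\ge0$ and $\xi>0$, the inequalities $\sin x<x$ and $1-\cos x<x^2/2$ show that
$G<yP$ for $s>0$.
Estimate (A) gives $N>N_3$.
For the cubic potential $F$ increases, so (A) also gives $N_3\ge\bar N_3$.
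At its point $s_e$ we have $du/ds\ge0$, and hence $F\ge\sqrt2$.
The slope is at least $\sqrt2\,V_e$ from there on, so $s_0-s_e\le1/\sqrt2$.
This last interval contributes at most $1/2$ to $N_3$.
Together with Eq.~(\ref{B}), this proves (II).

For (III), consider the equation $dK/ds=G-\sqrt{6K(K+V)}$.
By Eq.~(\ref{Gmin}), $K$ stays positive, the equation is regular up to and
including the bottom, and $s_0$ is a simple zero of $V$.
Therefore $N=\int_0^{s_0}\sqrt{(K+V)/6K}\,ds$ is continuous under locally uniform
convergence of $G$.
In particular it is continuous in $f$.
As $f\to\infty$ we have $G\to yP$, so $N\to N_3$.
As $f\to0$ we have $G\to y$, so $N$ tends to a limit which is at least $4/r_T$ by
Eq.~(\ref{linear}).
The intermediate value theorem proves (III).

For (IV), define
\begin{equation}
Q=V^2+2f^2VV_{\phi\phi}-f^2V_\phi^2,\qquad
\frac{dQ}{d\phi}=2V\left(V_\phi+f^2V_{\phi\phi\phi}\right)=2a_1V .
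\label{Q}
\end{equation}
At the pivot $Q=1+(2\eta-y^2)f^2=Q_*$, and at the bottom $Q=-f^2V_\phi^2\le0$.
Thus $Q_*\le2a_1\int_0^{s_0}V\,ds$, and $a_1>0$.
Estimate (C) now gives $a_1\ge y_0$.
By Eq.~(\ref{ab}), this is (IV).

The bounds $N>N_3$ and (IV) also hold when the linear term is replaced by any
$V_0(\phi)$ for which $\Lambda=V_0+f^2V_{0,\phi\phi}$ is convex.
Indeed, the slope then equals the right-hand side of Eq.~(\ref{G}) plus
\begin{equation}
-\int_0^s\left(1-\cos\frac{s-s'}{f}\right)\Lambda_{\phi\phi}(\phi_*-s')\,ds'\le0 .
\end{equation}
In Eq.~(\ref{Q}), $a_1$ is replaced by
$\Lambda_\phi\le\Lambda_\phi(\phi_*)=y+\xi f^2/y$.
Both arguments therefore go through.
This covers the quadratic potential.
It also covers the brane potential $\mu\sqrt{1+\phi^2/M^2}$ for $M^2\ge3f^2$, since
there $V_{0,\phi\phi\phi\phi}\ge-3V_{0,\phi\phi}/M^2$.

\subsubsection{Large tensor-to-scalar ratio}

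At $(n_s,r_T)=(0.96,0.1)$ we have $\eta<0$, and $\xi>\eta^2$ holds for every
$\alpha_s<-1.1\times10^{-3}$.
Statement (I) then gives $N<42$.
The impossibility argued in Ref.~\cite{KSY} for $\alpha_s\sim-0.02$ thus sets in at
a running almost twenty times smaller.

More generally, take $0.95\le n_s\le0.98$, $0.1\le r_T\le0.2$ and
$\alpha_s\le-0.01$.
Eq.~(\ref{dict}) gives $|\eta|\le0.0275$ and $\kappa>0.0034$, so $d<2.4$.
Hence $N<45$ for every amplitude, phase and decay constant.

\subsubsection{Small tensor-to-scalar ratio}

The model can satisfy the present bound on $r_T$.
For example, $(n_s,r_T,\alpha_s)=(0.97,0.03,-0.002)$ gives $\bar N_3\simeq36.4$.
By (II) and (III), every $N$ between 39 and 133 is realized with these values.

We now ask what is possible for a sub-Planckian decay constant.
We assume
\begin{equation}
f\le1,\qquad N\le60,\qquad 0.96\le n_s\le0.985,\qquad r_T\le0.036,\qquad u_*\le y .
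\label{data}
\end{equation}
Then $0<h\le h_0\equiv(1-n_s)/2\le0.02$, $y\le0.06709$ and $Q_*\ge0.96$.
Also $\alpha_s<-2\xi$.
Statement (IV) gives $y_0>0.0875$, so
\begin{equation}
\xi f^2>y\,(0.0875-y),\qquad\text{and hence}\qquad y<49\,\xi f^2 .
\label{gap}
\end{equation}
In particular, $\xi$ is positive.

Eq.~(\ref{gap}) also shows that the use of Eq.~(\ref{dict}) is consistent.
The higher slow-roll parameters are $\eta$ or $\xi$ multiplied by powers of
$-y^2/f^2$, and $y^2/f^2<3.3\,\xi$.
They are all small when $\eta$ and $\xi$ are small.

There are three consequences.
First, the function $y(0.0875-y)$ is concave, and it exceeds $8.5\times10^{-4}$ at
both $r_T=10^{-3}$ and $r_T=0.036$.
Therefore
\begin{equation}
\alpha_s<-\frac{1.7\times10^{-3}}{f^2}\qquad\text{if}\quad r_T\ge10^{-3}.
\label{res1}
\end{equation}
If $\alpha_s\ge-0.005$, a detection of $r_T\ge10^{-3}$ requires $f>0.58$.
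For the same running and $f\le0.3$, Eq.~(\ref{gap}) gives $r_T<6\times10^{-5}$.

Second, the running cannot be removed by making $r_T$ small.
Suppose that $\xi\le5\times10^{-4}$.
Eq.~(\ref{gap}) then forces $y^2<3.8\times10^{-5}$.
By (II) and the monotonicity of $\bar N_3$, $N$ exceeds the value of
${\cal N}(600)$ at $(y^2,h,\xi)=(3.8\times10^{-5},\,0.02,\,5\times10^{-4})$.
Eq.~(\ref{closed}) gives $66.18-2.72>63$ for this value, which contradicts
$N\le60$.
Hence $\xi>5\times10^{-4}$, and
\begin{equation}
\alpha_s<-10^{-3}\qquad\text{for all $r_T$ in the range (\ref{data})}.
\label{res2}
\end{equation}

Third, a stronger bound holds for small $f$.
Let
\begin{equation}
T(h,\xi)=\int_0^\infty\frac{dw}{P}=\frac2\nu\arctan\frac\nu h .
\end{equation}
Since $P\ge\xi w^2/2$ and $S\le wP$, we have
${\cal N}(W)\ge T-2/(\xi W)-y^2W^2/2$.
Choosing $W^3=2/(\xi y^2)$ and using Eq.~(\ref{gap}), we obtain
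\begin{equation}
N>T-3\left(\frac{y^2}{2\xi^2}\right)^{1/3}>T-32f^{4/3}.
\label{Tbound}
\end{equation}
The function $T$ decreases with both arguments.
Therefore
\begin{equation}
\alpha_s<-(h_0^2+\nu_0^2),\qquad
\nu_0\cot\frac{\nu_0N'}{2}=h_0,\qquad N'=N+32f^{4/3},
\label{res3}
\end{equation}
where $0<\nu_0<\pi/N'$.
With $N'=N$, the right-hand side is the known running of inflection-point
inflation~\cite{BDKM,LW}.
Here it bounds the running of every model in the range (\ref{data}).
Values are collected in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|cccc|c|c|}\hline
~$f$~ & ~$N$~ & ~$n_s$~ & ~$r_T$~ & ~necessary running~ & ~Eq.~\\ \hline\hline
$\le1$ & $\le60$ & $\ge0.96$ & $\ge10^{-3}$ &
 $\alpha_s<-1.7\times10^{-3}/f^2$ & (\ref{res1})\\
$\le1$ & $\le60$ & $\ge0.96$ & any & $\alpha_s<-1.0\times10^{-3}$ & (\ref{res2})\\
$\le0.1$ & $\le60$ & $\ge0.97$ & any & $\alpha_s<-1.7\times10^{-3}$ & (\ref{res3})\\
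$\le0.1$ & $\le50$ & $\ge0.97$ & any & $\alpha_s<-2.6\times10^{-3}$ & (\ref{res3})\\
$\le0.1$ & $\le30$ & $\ge0.97$ & any & $\alpha_s<-8.0\times10^{-3}$ & (\ref{res3})\\
\hline
\end{tabular}
\caption{Bounds on the running within the range (\ref{data}).}
\label{tab}
\end{table}

The bound (\ref{Tbound}) is close to optimal for small $f$.
To see this, choose $y=\pi\xi f^3$.
Integrating Eq.~(\ref{G}) shows that $V<0$ at $s=\pi f$, so $s_0<\pi f$.
The substitution $w=(2f/y)\tan(s/2f)$ gives
\begin{equation}
\int_0^{s_0}\frac{ds}{F}\le\int_0^{\pi f}\frac{ds}{G}
=\int_0^\infty\frac{dw}{P(w)+y^2w^2/4f^2}<T .
\end{equation}
The interval after $s_e$ contributes at most $\pi f/\sqrt2$.
By estimate (B),
\begin{equation}
N<T+\frac16\ln\frac{3}{u_*^2}+\frac{\pi f}{\sqrt2}.
\label{Tupper}
\end{equation}
For $f=0.3$, $n_s=0.97$ and $\xi=1.25\times10^{-3}$, we have $T\simeq53.1$.
The first inequality of Eq.~(\ref{Tbound}) and Eq.~(\ref{Tupper}) give
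\begin{equation}
52<N<58,\qquad r_T\simeq9\times10^{-8},\qquad \alpha_s\simeq-0.0025 .
\end{equation}
This sub-Planckian model is compatible with the data quoted in Sect.~I.
Its field range is less than half a period, so the sinusoid is not subdominant.

Finally, $f$ cannot be arbitrarily small if the inflaton arrives from higher up
the potential.\footnote{
This is an overshoot effect~\cite{IK}, related to Tricomi's threshold for the
damped pendulum~\cite{Tricomi}.
We have not optimized the constant.}
In addition to (\ref{data}), assume that $\alpha_s\ge-0.02$, and that the field
crosses $-\pi f\le s\le0$ without stopping.
Since $\xi>5\times10^{-4}>\eta^2$, Eq.~(\ref{Gmin}) gives $F>0$ there.
Eq.~(\ref{eom}) then gives $du/ds\ge-3$, so $u\le u_*+3|s|$.
We integrate $d\ln\rho/ds=-u$ and use $\rho\ge V$ at $s=-\pi f$, with the result
\begin{equation}
\ln\left(1+\pi fa_1-2hf^2\right)\le\ln\rho_*+\pi fu_*+\frac{3\pi^2f^2}{2}.
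\end{equation}
Here $a_1>0.0875$, $h\le0.02$ and $u_*\le y<0.49f^2$.
For $f\le0.018$, the left-hand side exceeds $0.273f$ and the right-hand side is
below $0.268f$.
This is impossible, so
\begin{equation}
f>0.018 .
\label{fmin}
\end{equation}

\subsection{Double inflation scenario}

In this scenario a second stage of inflation supplies the remaining e-folds.
We neglect its energy density during the first stage.
Statements (I)--(IV) then apply with $N$ equal to the length of the first stage.

For the values $(n_s,r_T,\alpha_s)=(0.96,0.15,-0.02)$ favored in Ref.~\cite{KSY},
statement (I) gives $N<29$.
The second stage must therefore supply more than 21 out of 50 e-folds, whatever
the parameters of the first.

For the present data the lower bounds are the relevant ones.
A shorter first stage increases $y_0$ in Eq.~(\ref{fixedf}) and $\nu_0$ in
Eq.~(\ref{res3}), so it requires a more negative running.
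Let $n_s$, $r_T$ and $u_*$ be as in (\ref{data}), and let $\alpha_s\ge-0.005$.
Then $\xi\le0.0025$.
For every $f$ and either sign of $\xi$, the slope is below that of the cubic
potential with $\xi=0.0025$.
Estimate (A), with ${\cal N}(65)$ evaluated at
$(y^2,h,\xi)=(0.0045,\,0.02,\,0.0025)$, gives $N>22$.
For $f\le0.1$, Eq.~(\ref{Tbound}) and $T(0.02,0.0025)>37.8$ give $N>36$.
Thus a first stage of 10--20 e-folds is excluded for these observables at every
decay constant.

\section{Summary}

We have bounded the observables of linear monodromy inflation with a sinusoidal
term, without restricting its amplitude and without assuming slow roll after the
pivot.
For $\eta\le0$ and $\xi>\eta^2$, the number of e-folds fills the range from the
cubic value $N_3$ to $4/r_T$.
It never reaches $N_3$, and it exceeds $4/r_T$ by less than $\Delta$.
The upper bound extends to $\eta>0$ and establishes the incompatibility argued in
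Ref.~\cite{KSY}.
The sinusoid can bring the model within the present limit on $r_T$.
For sub-Planckian $f$ and $N\le60$, this requires $\alpha_s<-10^{-3}$, and a much
more negative running if $f$ is small and $r_T$ is observable.
Establishing $\alpha_s\ge-10^{-3}$ would exclude all models in the range
(\ref{data}), with one or two stages of inflation.

These conclusions concern classical single-field evolution down to $V=0$.
Their translation into observables assumes slow roll at the pivot.
It fails in the resonant regime $y/f\gtrsim1$~\cite{Flauger}, which includes the
limit $f\to0$ in (III), although the inequalities for the potential remain true
there.
We have not treated concave monodromy potentials or several sinusoids.

\end{document}
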